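\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{MULTIPLE REENTRANCE IN FRUSTRATED LATTICES AND THIN FILMS -\\
EXPONENTIALLY MANY PHASE TRANSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frustrated Ising model in two dimensions can lose and regain long-range order
several times as the temperature rises. The exactly solved lattices reviewed by
Diep show up to five transitions, and larger decorations are known to give longer
sequences. We ask how fast the number of transitions can grow with the number $n$
of spins in the unit cell, for temperature-independent pair interactions in zero
field. For square lattices with arbitrarily decorated bonds we prove that the
maximum is exponential: it lies between $2^{n/2}/\sqrt n-1$ and $2^{n+2}$. A cell
of 17 spins already allows 255 transitions. With nearest-neighbor interactions
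only, a periodically dilute film of two layers and period $L$ can have at least
$2^{L/2-1}/\sqrt L-1$ transitions. A periodically dilute square lattice, which is
strictly planar, can have $L^{(1/4-o(1))\log_2L}$, more than any power of the cell
size. For planar decorations with bonds $\pm J$ the maximum is of order $n$. All
these models are exactly solved. An entropy inequality shows that isotropic
decorations can reverse the type of order only $O(n)$ times.
\vspace{0.5cm}
\begin{itemize}
\item PACS numbers: 05.50.+q ; 75.10.Hk ; 75.70.-i
\item Keywords: Frustration; Reentrance; Disorder Points; Decorated Lattices;
Thin Films; Exact Results.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Competing interactions allow the order of a magnet to depend on temperature in a
non-monotonic way. The clearest case is reentrance, where a paramagnetic phase lies
between two ordered phases. Reentrant windows are often very narrow, so most of
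what is known with certainty about them comes from exact solutions in two
dimensions (2D).

Three successive transitions were found on the centered square lattice \cite{VLO},
on decorated lattices \cite{Decorated} and on a Kagom\'e lattice \cite{Azaria}. The
longest sequence among the exact solutions in Diep's review \cite{Diep} has five
transitions and two reentrant phases. It occurs on a periodically dilute centered
square lattice \cite{Debauche}. Zarubin and Kassan-Ogly \cite{Zarubin} recently
studied the square lattice decorated with chains of any length, and found one,
three or five transitions. More elaborate decorations give longer sequences; see
Fradkin and Eggarter \cite{Fradkin} and especially Kitatani, Miyashita and Suzuki
\cite{KMS,Miyashita}. Ferromagnetic systems with many transitions have also been
constructed \cite{Fernandez}. We therefore regard it as known that a large enough
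unit cell permits many transitions.

The purpose of this paper is to find how many transitions a cell of given size
permits. One might expect each reversal of the order to use up the entropy of a few
spins, so that $n$ spins per cell would give at most about $n$ transitions. We show
that the true maximum is exponential in $n$. To our knowledge, no periodic Ising
model was previously shown to have a number of transitions growing faster than
linearly with its cell size.

In section \ref{back} we define the models and recall their exact solution. We show
that each sign change of one effective coupling can be made to produce two
transitions, and we derive upper bounds.

Section \ref{solved} treats three families of lattices. The first is planar, has
bonds $\pm1$, and attains the linear upper bound for such lattices up to a constant
factor (Result 1). The second gives our main result, exponential growth (Result 2).
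The third shows that the growth is faster than any power even on the square lattice
with nearest-neighbor (nn) bonds (Result 3).

In section \ref{films} the exponential sequence is realized in a simple cubic film
of two layers with nn bonds (Result 4). The role of entropy is discussed in section
\ref{disc}, and section \ref{concl} contains the conclusion and open questions.

\section{Decorated lattices and reentrance: background}\label{back}

\subsection{Model and exact solution}

We set $k_B=1$ and $\beta=1/T$. A {\it cluster} $G$ is a finite system of Ising
spins with Hamiltonian
\begin{equation}
H=-\sum_{(ij)}J_{ij}\sigma_i\sigma_j ,
\end{equation}
where the real couplings $J_{ij}$ do not depend on $T$. Two spins
$\sigma_a,\sigma_b$ are called terminals, and the other $m$ are inner spins. Let
$Z_\pm(\beta)$ be the sum of $e^{-\beta H}$ over the inner spins with $\sigma_a=1$,
$\sigma_b=\pm1$. Decimation of the inner spins \cite{Fisher} gives the weight
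$\sqrt{Z_+Z_-}\,e^{K\sigma_a\sigma_b}$, with
\begin{equation}\label{C}
\tanh K=C(\beta)=\frac{Z_+-Z_-}{Z_++Z_-}.
\end{equation}
Thus $C$ is the correlation $\langle\sigma_a\sigma_b\rangle$ of the isolated
cluster.

A {\it decorated square lattice} is obtained by replacing every horizontal bond of
the square lattice by a copy of a cluster $G_1$, and every vertical bond by a copy
of a cluster $G_2$. The original sites are called nodal. The unit cell contains
$n=1+m_1+m_2$ spins.

After decimation, the nodal spins form the rectangular Ising model with couplings
$K_1(\beta)$ and $K_2(\beta)$. The sign of either coupling can be changed by
reversing alternate columns or rows. Put
\begin{equation}
\kappa=|\sinh2K_1\,\sinh2K_2| .
\end{equation}
We use the following classical facts \cite{Onsager,McCoy}. The spontaneous
magnetization, uniform or staggered according to the signs of $K_1$ and $K_2$, is
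$(1-\kappa^{-2})^{1/8}$ for $\kappa>1$ and zero for $\kappa\le1$. The free energy
is analytic for $\kappa\ne1$, and has a singular part proportional to
$(\kappa-1)^2\ln|\kappa-1|$ at $\kappa=1$. Given the nodal spins, the mean of an
inner spin is linear in its two terminals. The whole lattice is therefore
paramagnetic when $\kappa<1$. The condition for order can be written as
\begin{equation}\label{order}
\kappa>1\iff |C_1|>e^{-2|K_2|}\iff(1+|C_1|)(1+|C_2|)>2 ,
\end{equation}
and the same equivalences hold with equality signs.

A {\it transition} is a value of $\beta$ at which $\kappa-1$ changes sign, so that
long-range order appears or disappears. We denote the number of transitions by $N$.

\subsection{Disorder points, reentrance}

At a zero of $C_1$ the nodal spins split into independent vertical chains. This is
a disorder point with dimensional reduction, of the kind described in
Refs.~\cite{Stephenson,Diep}. We say that a function of $\beta$ {\it alternates $M$
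times} if it takes nonzero values of alternating signs at some points
$0<\beta_0<\dots<\beta_M$.

\medskip\noindent{\bf Lemma 1.} {\it Suppose that $C_1$ alternates at
$\beta_0,\dots,\beta_M$ and that}
\begin{equation}\label{cond}
e^{-2K_2(\beta_j)}<|C_1(\beta_j)|,\qquad j=0,\dots,M .
\end{equation}
{\it Then $N\ge2M+1$, and there are at least $M$ reentrant paramagnetic phases. If
$G_2$ is a chain of $h\ge1$ bonds $J_0$, condition (\ref{cond}) holds for all
sufficiently large $J_0$.}

\medskip\noindent{\it Proof.} By (\ref{order}) the lattice is ordered at each
$\beta_j$. The columns are ferromagnetic, and neighboring columns are parallel or
antiparallel according to the sign of $C_1$. Between $\beta_j$ and $\beta_{j+1}$
there is a zero of $C_1$, where $\kappa=0$. This gives two transitions in each of
the $M$ intervals. One more lies below $\beta_0$, since $\kappa=0$ at $\beta=0$.
For the chain, $\tanh K_2=\tanh^h(\beta J_0)$, which tends to 1 as $J_0\to\infty$.
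\hfill$\square$

\medskip
With a chain as $G_2$, the equation $\kappa=1$ can be solved as $J_0=\Phi(\beta)$,
where $\Phi$ is analytic on the set $\{\beta>0:C_1\neq0\}$. Such a function has at
most countably many critical values. For any other $J_0$ we have
$\partial_\beta\kappa=-\Phi'\,\partial_{J_0}\kappa\neq0$ at every solution. All the
transitions then have a logarithmic specific heat and the order-parameter exponent
$1/8$. We choose $J_0$ in this way in Results 2--4.

To place a cluster on a given lattice we use strong ferromagnetic bonds, as in
minor embedding \cite{Choi}.

\medskip\noindent{\bf Lemma 2.} {\it Replace the spins of a cluster $G$ by disjoint
sets of spins, each connected by bonds $\Lambda>0$. Let each bond of $G$ join one
member of each of the two corresponding sets, and choose the new terminals in the
sets of $a$ and $b$. If the correlation of $G$ alternates $M$ times, so does that
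of the new cluster for all sufficiently large $\Lambda$.}

\medskip\noindent{\it Proof.} As $\Lambda\to\infty$ at fixed $\beta>0$, only the
configurations that are constant on each set keep a nonzero probability, and their
relative weights are those of $G$. The correlation thus converges to that of $G$ at
each of the finitely many points $\beta_j$. \hfill$\square$

\medskip
Every limit below is used in this way, to fix finitely many signs. The resulting
models always have finite couplings.

\subsection{Upper bounds}

Write $Z_\pm$ for $G_1$ and $Z'_\pm$ for $G_2$. Since
$1+|C|=2\max(Z_+,Z_-)/(Z_++Z_-)$, every solution of $\kappa=1$ satisfies
\begin{equation}\label{crit}
Z_sZ'_{s'}-Z_sZ'_{-s'}-Z_{-s}Z'_{s'}-Z_{-s}Z'_{-s'}=0
\end{equation}
for one of the four choices of the signs $s,s'$. The left side is a real
combination of exponentials of $\beta$, and it equals $-2^n\neq0$ at $\beta=0$. By
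Descartes' rule for exponential sums \cite{Polya}, its number of real zeros is at
most the number of sign changes in its coefficients, ordered by exponent. At most
$2^{m_1+m_2}=2^{n-1}$ coefficients are positive, so there are at most $2^n$ sign
changes. Hence $\kappa=1$ has finitely many solutions, and
\begin{equation}\label{up1}
N\le2^{n+2}.
\end{equation}

Suppose next that the couplings are integers, and let $E$ be the sum of their
absolute values in one cell. The left side of (\ref{crit}) is then $e^{\beta E}$
times a nonzero polynomial of degree at most $E$ in $e^{-2\beta}$. Therefore
\begin{equation}\label{up2}
N\le4E .
\end{equation}
For a planar lattice with bonds $\pm1$, Euler's formula gives $E\le3n$, and so
$N\le12n$.

\section{Exactly solved lattices with many transitions}\label{solved}

\subsection{Lattice decorated with triangular strips}\label{strips}

We begin with bonds $\pm1$. Let $G_1$ have spins $\sigma_0,\dots,\sigma_r$,
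terminals $\sigma_0$ and $\sigma_r$, and Hamiltonian
\begin{equation}
H=-\sum_{i=1}^r\sigma_{i-1}\sigma_i+\sum_{i=2}^r\sigma_{i-2}\sigma_i .
\end{equation}
This is a strip of frustrated triangles. Stephenson \cite{Stephenson} showed that
correlations in such chains can oscillate with a wave number that depends on $T$.
At a fixed large distance they must then change sign many times as $T$ varies. Let
$G_2$ consist of $4r$ inner spins, each joined to both terminals by bonds $+1$. The
lattice is planar and $n=5r$.

Put $u=e^{-2\beta}$ and $\tau_i=\sigma_{i-1}\sigma_i$. Up to a common factor, a
configuration of $G_1$ has a weight $u$ for each $\tau_i=-1$ and a weight $u$ for
each pair $\tau_i=\tau_{i+1}$. The total weight $Y_r$ is at most $2^r$. Since
$\sigma_0\sigma_r=\prod_i\tau_i$, we have $C_1=D_r/Y_r$ with
\begin{equation}
D_r=\begin{pmatrix}1&-u\end{pmatrix}
\begin{pmatrix}u&-u\\1&-u^2\end{pmatrix}^{r-1}
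\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}
The trace and determinant of the matrix give
\begin{equation}
D_{r+1}=u(1-u)D_r-\rho^2D_{r-1},\qquad\rho=\sqrt{u(1-u^2)} .
\end{equation}
As $D_1=1-u$ and $D_2=-\rho^2$, this also holds for $r=1$ if we set $D_0=2/(1+u)$.
The characteristic roots are complex for $0<u<1$, and
\begin{equation}
D_r=A\rho^r\cos(rq+\varphi),\qquad
\cos q=\frac12\sqrt{\frac{u(1-u)}{1+u}},\qquad 0<q<\frac\pi2 .
\end{equation}
Here $A\cos\varphi=D_0>1$. We may thus take $A>1$ and $|\varphi|<\pi/2$, both
continuous in $u$.

As $u\to0$, $q$ tends to $\pi/2$. At $u=2/5$ we have $\pi/2-q>\cos q>1/5>\pi/16$.
Between some small $u_0>0$ and $2/5$, the phase $rq+\varphi$ therefore drops by
more than $r\pi/16-\pi$. It passes through more than $r/16-2$ consecutive multiples
of $\pi$. At the points where it first reaches them, $C_1$ alternates in sign and
$|C_1|\ge(\rho/2)^r$. This gives $M>r/16-3$.

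It remains to check (\ref{cond}). We have $e^{2K_2}=c^{4r}$ with
$c=\cosh2\beta=(u+u^{-1})/2$, so it suffices that $\rho c^4>2$. In
\begin{equation}
\rho c^4=\sqrt{1-u^2}\cdot\frac{u^{3/2}+u^{-1/2}}2\cdot c^3
\end{equation}
all three factors decrease on $0<u\le2/5$. At $u=2/5$ we have $\rho>1/2$ and
$c^4=1.45^4>4$. The condition holds, and Lemma 1 gives $N>r/8-5$. If $n$ is not a
multiple of 5, we take $r=\lfloor n/5\rfloor$ and add the remaining spins to $G_2$,
which only increases $K_2$. Together with (\ref{up2}) this proves:

\medskip\noindent{\bf Result 1.} {\it Among planar decorated square lattices with
bonds $\pm1$ and $n$ spins per cell, the largest number of transitions lies between
$n/40-6$ and $12n$.}

\subsection{Lattice decorated with binary clusters}\label{binary}

We now allow arbitrary real couplings. The plan is to make $Z_+-Z_-$ nearly
proportional to a truncated theta series with exponentially many terms. It is
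classical that each term of such a series dominates in turn \cite{Hutchinson}, and
this has been used in algebraic complexity \cite{GKT}. The difficulty is that the
series needs very unequal coefficients which do not depend on $T$, whereas every
Boltzmann factor enters with coefficient $\pm1$. We obtain these coefficients as
differences of nearly equal Boltzmann factors.

\subsubsection{Model}

Fix $k\ge1$, and put $Q=2^k$ and $d=\lfloor\log_2k\rfloor$. We describe each spin
$\sigma$ other than $\sigma_a$ by the bit $(1-\sigma_a\sigma)/2\in\{0,1\}$. A
product of two bits is a linear combination of $1$, $\sigma_a\sigma$,
$\sigma_a\sigma'$ and $\sigma\sigma'$. Any quadratic polynomial in the bits is
therefore, up to a constant, a pair Hamiltonian in zero field.

The cluster $G_1$ has bits $x_0,\dots,x_{k-1}$, $y_0,\dots,y_{k-1}$ and
$z_0,\dots,z_d$. The bit $z_0$ describes the terminal $\sigma_b$, so $m_1=2k+d$.
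The Hamiltonian is
\begin{equation}\label{Hbin}
H=\nu^2+\epsilon\sum_{i=0}^{k-1}y_i\,[1+(g_i-1)x_i]
+\Lambda\Big(\sum_{i=0}^{k-1}y_i-\sum_{l=0}^d2^lz_l\Big)^2,
\end{equation}
where $\epsilon,\Lambda>0$ and
\begin{equation}
\nu=\sum_{i=0}^{k-1}2^ix_i,\qquad g_i=\left(-e^{2Q}\right)^{2^i}.
\end{equation}
The last term of (\ref{Hbin}) is a standard counting penalty \cite{Lucas}. The
cluster $G_2$ is a single bond $J_0$, so $n=2k+d+1$.

\subsubsection{Phase sequence}

By definition, $Z_+-Z_-=\sum_{x,y,z}(-1)^{z_0}e^{-\beta H}$. Since $k<2^{d+1}$, for
each $y$ there is exactly one $z$ that makes the penalty vanish, and it has
$z_0\equiv\sum_iy_i$ modulo 2. The square bracket in (\ref{Hbin}) equals
$g_i^{x_i}$. Summing over $z$ and then over $y$ gives
\begin{equation}
\lim_{\Lambda\to\infty}(Z_+-Z_-)=
\sum_xe^{-\beta\nu^2}\prod_{i=0}^{k-1}
\left[1-\exp(-\beta\epsilon g_i^{x_i})\right].
\end{equation}
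We divide by $(\beta\epsilon)^k$ and let $\epsilon\to0$. The product becomes
$\prod_ig_i^{x_i}=(-e^{2Q})^\nu$, and $\nu$ takes each value $0,\dots,Q-1$ once.
Hence
\begin{equation}\label{theta}
\lim_{\epsilon\to0}\,\lim_{\Lambda\to\infty}\frac{Z_+-Z_-}{(\beta\epsilon)^k}
=\Theta(\beta)\equiv\sum_{\nu=0}^{Q-1}(-1)^\nu e^{2Q\nu-\beta\nu^2}.
\end{equation}

Take $\beta=Q/j$ with $j=1,\dots,Q-1$. Completing the square, we find
\begin{equation}
\Theta(\beta)=e^{\beta j^2}\sum_{\nu=0}^{Q-1}(-1)^\nu e^{-\beta(\nu-j)^2}.
\end{equation}
The term $\nu=j$ of the sum is $(-1)^j$. Since $\beta>1$, the absolute values of
the other terms add up to at most
\begin{equation}\label{tail}
2\sum_{l\ge1}e^{-l^2}\le\frac{2e^{-1}}{1-e^{-3}}<1 ,
\end{equation}
where we used $l^2\ge3l-2$. So $\Theta(Q/j)$ has the sign $(-1)^j$. At $\beta=2Q+1$
we have $2Q\nu-\beta\nu^2\le-\nu^2$, and (\ref{tail}) shows that $\Theta>0$. This
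supplies the case $j=0$.

Thus $\Theta$ alternates $Q-1$ times. By (\ref{theta}) the same is true of $C_1$,
if we first take $\epsilon$ small enough and then $\Lambda$ large enough. Lemma 1
gives $N\ge2Q-1$.

For a general $n\ge3$, take the largest $k$ with $2k+\lfloor\log_2k\rfloor+1\le n$.
Attach each remaining spin to $G_1$ by a single bond, which leaves $C_1$ unchanged.
The maximality of $k$ gives $2(k+1)\ge n-\log_2(k+1)\ge n-\log_2n$. Combining this
with (\ref{up1}), we obtain:

\medskip\noindent{\bf Result 2.} {\it For every $k\ge1$ there is a decorated square
lattice with $2k+\lfloor\log_2k\rfloor+1$ spins per cell that has at least
$2^{k+1}-1$ transitions and at least $2^k-1$ reentrant paramagnetic phases. For
$n\ge3$, the largest number $N_{\max}(n)$ of transitions of a decorated square
lattice with $n$ spins per cell satisfies}
\begin{equation}
\frac{2^{n/2}}{\sqrt n}-1\le N_{\max}(n)\le2^{n+2}.
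\end{equation}

For example, cells of 6, 8, 17 and 34 spins allow at least 7, 15, 255 and 65\,535
transitions, respectively.

\subsection{Periodically dilute square lattice}\label{square}

For large $k$ the cluster (\ref{Hbin}) has crossing bonds. We now consider the
square lattice with nn couplings only, of period $L$ in both directions. Dilution
means that some couplings are zero.

We first construct a product of bidiagonal matrices that detects the parity of an
integer $\beta$. We then realize it as the correlation of a planar cluster, and
place this cluster on the lattice. The recursion in the first step is a matrix
variant of the constructions for parametric shortest paths due to Carstensen
\cite{Carstensen} and Mulmuley and Shah \cite{Mulmuley}, which Gajjar and
Radhakrishnan \cite{Gajjar} made planar. The proof below does not rely on their
theorems.

\subsubsection{Transfer matrices}

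Fix $k\ge1$, put $B=2^k$, and restrict $\beta$ to the finite set
$\mathcal B=\{1,2,\dots,2B^k-1\}$. Our matrices act on the basis $e_0,e_1,\dots$,
and $S$ is the shift $Se_j=e_{j+1}$. We call a matrix {\it elementary} if it is of
one of two types:

i) ${\rm diag}(e^{\theta j\beta})_{j\ge0}$, with $\theta$ real;

ii) a real matrix independent of $\beta$ whose nonzero entries are all at positions
$(j,j)$ or $(j+1,j)$.

Consider the families $c(\beta)W_\ell(\beta)\cdots W_1(\beta)$,
$\beta\in\mathcal B$, where the $W_i$ are elementary and $c$ is any positive
function. Let $\mathcal W_\ell$ be the closure of this set of families under
entrywise convergence. Its members are lower triangular, with at most $\ell$ nonzero
subdiagonals. An entry of a product of such matrices is a finite sum, so
$\mathcal W_\ell\mathcal W_{\ell'}\subset\mathcal W_{\ell+\ell'}$. The identity is
elementary, so $\mathcal W_\ell\subset\mathcal W_{\ell+1}$.

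For a function $v$ on $\mathcal B$, put
$\Delta_v(\theta)={\rm diag}(e^{\theta jv(\beta)})$. We say that $v$ {\it has cost
$\ell$} if there is an integer function $s(\beta)\ge0$ such that
$S^s\Delta_v(\theta)\in\mathcal W_\ell$ for every real $\theta$. The function
$v=\beta$ has cost 1.

\medskip\noindent{\bf Lemma 3.} {\it Let $p$ be a positive integer, and let $v$
take integer values with $0\le v<Bp$. If $v$ has cost $\ell$, then $v\bmod p$ has
cost $2\ell+B-1$.}

\medskip\noindent{\it Proof.} Fix $\theta$, and define $R$ by
$Re_j=e^{-\theta pj}e_{j+1}$. For every real $\mu$, the family
\begin{equation}
V_\mu=S^s\Delta_v(\mu)\,
\prod_{i=1}^{B-1}\left(1+e^{-\mu(ip-1/2)}R\right)\,S^s\Delta_v(\theta-\mu)
\end{equation}
belongs to $\mathcal W_{2\ell+B-1}$, because the middle factors are of type ii). We
move $\Delta_v(\mu)$ to the right, using $\Delta_v(\mu)R=e^{\mu v}R\Delta_v(\mu)$
and the same relation for $S$. This gives
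\begin{equation}
V_\mu=e^{\mu vs}\,S^s
\prod_{i=1}^{B-1}\left(1+e^{\mu(v-ip+1/2)}R\right)\,S^s\Delta_v(\theta).
\end{equation}
Put $r=\lfloor v/p\rfloor\le B-1$ and let $\mu\to+\infty$. A factor with $i>r$
tends to 1. A factor with $i\le r$, divided by the positive number
$e^{\mu(v-ip+1/2)}$, tends to $R$. Hence
$S^sR^rS^s\Delta_v(\theta)\in\mathcal W_{2\ell+B-1}$. Finally,
\begin{equation}
S^sR^rS^s\Delta_v(\theta)\,e_j=
e^{-\theta p[rs+r(r-1)/2]}\;e^{\theta j(v-pr)}\,e_{j+2s+r}.
\end{equation}
The first factor is positive and independent of $j$. The rest is the action of
$S^{2s+r}\Delta_{v\bmod p}(\theta)$, and $2s+r$ does not depend on $\theta$.
\hfill$\square$

\medskip
Starting from $v=\beta$, we apply the lemma $k$ times, with
$p=2B^{k-1},2B^{k-2},\dots,2$. The quantity $\ell+B-1$ starts at $B$ and doubles at
each step. So $\beta\bmod2$ has cost $2^kB=4^k$. From now on $\ell=4^k$.

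Take $\theta=\ln3$. The components of the vector
$S^s\Delta_{\beta\bmod2}(\theta)(2e_0-e_1)$ add up to
$2-3^{\beta\bmod2}=(-1)^\beta$. On $\mathcal W_\ell$ this sum involves only the
rows $0,\dots,\ell+1$, so it is continuous. By the definition of the closure, there
are elementary matrices $W_1,\dots,W_\ell$ such that
\begin{equation}\label{F}
F(\beta)=\sum_{j=0}^{\ell+1}\big[W_\ell\cdots W_1(2e_0-e_1)\big]_j
\end{equation}
has the sign $(-1)^\beta$ at every $\beta\in\mathcal B$. Thus $F$ alternates
$2B^k-2$ times.

\subsubsection{Planar cluster}

Take spins $[i,j]$ with $0\le i\le\ell$ and $0\le j\le\ell+1$, and two terminals.
We join them by weighted links in $\ell+2$ stages:

- stage 0 links $a$ to $[0,0]$ and $[0,1]$, with weights $2$ and $-1$;

- stage $i$, for $1\le i\le\ell$, links $[i-1,j]$ to $[i,j']$ with weight
$(W_i)_{j'j}$ whenever this is nonzero;

- stage $\ell+1$ links every $[\ell,j]$ to $b$, with weight 1.

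\noindent Then $F$ is the sum, over the paths from $a$ to $b$ that use one link of
each stage, of the product of the weights.

We turn the links into couplings with a small parameter $\epsilon>0$. In stages 0
and $\ell+1$ and in stages of type ii), a link of weight $w$ becomes a bond
$\epsilon w$. As $\epsilon\to0$ it has $\tanh K=\epsilon\beta\,[w+o(1)]$.

In a stage of type i), the link of weight $e^{\theta j\beta}$ becomes a frustrated
triangle. Its two ends are joined directly by a bond $+1$, and through a third spin
by bonds $-1$ and $J=1/\epsilon-\theta j/2$. Decimation of the third spin gives
\begin{equation}
\tanh K=\frac{\tanh\beta\,(1-\tanh\beta J)}{1-\tanh^2\beta\,\tanh\beta J}
=e^{-2\beta/\epsilon}\sinh2\beta\,\left[e^{\theta j\beta}+o(1)\right].
\end{equation}
In both cases a link $e$ of stage $i$ with weight $w_e$ has
$\tanh K_e=\eta_i[w_e+o(1)]$. The factor $\eta_i>0$ is common to the whole stage
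and tends to zero with $\epsilon$.

The high-temperature expansion of the cluster is the finite identity
\begin{equation}
C_1=\frac{\sum_{\partial\Gamma=\{a,b\}}\prod_{e\in\Gamma}\tanh K_e}
{\sum_{\partial\Gamma=\emptyset}\prod_{e\in\Gamma}\tanh K_e},
\end{equation}
where $\Gamma$ is a set of links and $\partial\Gamma$ is its set of vertices of odd
degree. The denominator tends to 1. Each stage is a cut between $a$ and $b$, so a
set $\Gamma$ in the numerator has an odd number of links in every stage. If it has
three or more in some stage, its term is $o(\prod_i\eta_i)$. If it has exactly one
in every stage, the degree condition makes it a path from $a$ to $b$. Consequently
\begin{equation}
\lim_{\epsilon\to0}\frac{C_1(\beta)}{\prod_i\eta_i}=F(\beta),
\end{equation}
and $C_1$ alternates $2B^k-2$ times for small $\epsilon$.

\subsubsection{Embedding in the square lattice}

Let $L\ge4\ell+8$. The nodal sites are the points $(x,y)$ with both coordinates
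divisible by $L$. All vertical bonds in the columns through them equal $J_0$, so
$G_2$ is a chain of $L$ bonds. Between the nodal sites $(0,0)$ and $(L,0)$ we apply
Lemma 2 with the following sets.

1) The set of $a$ consists of $(0,0)$ and the sites $(1,y)$, $0\le y<4\ell+8$.

2) The set of $[i,j]$ contains the four sites $(2i+2,y)$, $4j\le y\le4j+3$.

3) The set of $b$ consists of the sites $(2\ell+3,y)$, $0\le y<4\ell+8$, and
$(x,0)$, $2\ell+3<x\le L$.

\noindent The links of stages 0 and $\ell+1$ can then be put on horizontal nn
bonds. Stage $i$, for $1\le i\le\ell$, uses the column $x=2i+1$ as follows.

4) The site at height $4j+1$ is added to the set of $[i-1,j]$. The bond on its right
is the direct bond to $[i,j]$.

5) The site at height $4j+2$ is the third spin of the triangle, if there is one.

6) For $j\le\ell$, the sites at heights $4j+3$ and $4j+4$ are added to the set of
$[i-1,j]$. The bond on the right of the upper one is the bond to $[i,j+1]$.

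These sets are connected and disjoint. We repeat the pattern with period $L$ and set
all other couplings to zero. Different clusters meet only at nodal sites, so the
result is a decorated square lattice. Lemmas 1 and 2 give $N\ge4B^k-3$.

\medskip\noindent{\bf Result 3.} {\it For $k\ge1$ and $L\ge4^{k+1}+8$, there is a
periodically dilute nn Ising model on the square lattice, of period $L$, with at
least $2^{k^2+2}-3$ transitions. As $L\to\infty$ one can thus have}
\begin{equation}
N\ge L^{(1/4-o(1))\log_2L}.
\end{equation}

\section{Frustrated thin films}\label{films}

A second layer allows bonds to cross, and this restores the full sequence of Result
2. Consider a simple cubic film with sites $(x,y,z)$, $z\in\{0,1\}$, and nn
couplings of period $L\ge5$ in $x$ and $y$.

Take the cluster $G_1$ of section \ref{binary} for $n=L-2$. With its terminals it
has $L-1$ spins. Number them $1,\dots,L-1$, with $a$ first and $b$ last, and call
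their couplings $J_{ij}$. We represent spin $i$ by a row of the upper layer together
with a column of the lower layer:
\begin{equation}
\{(x,i,1):1\le x<L\}\;\cup\;\{(i,y,0):1\le y<L\}.
\end{equation}
These sets are disjoint, and each is connected through the interlayer bond at
$(x,y)=(i,i)$. For $i<j$, the interlayer bond at $(x,y)=(j,i)$ joins the sets $i$
and $j$. We give it the value $J_{ij}$.

The nodal sites are $(0,1,1)$ and its translates. We add $(0,1,1)$ to the set of
$a$, and add $(L,1,0)$ and $(L,1,1)$ to the set of $b$. Both sets remain connected,
and their nodal sites serve as terminals. Bonds inside a set have the strong value
required by Lemma 2. In the upper layer, the bonds along the lines
$x\equiv0\pmod L$ equal $J_0$. All other couplings are zero.

Different clusters again meet only at nodal sites. The film is therefore a decorated
square lattice, and the exact solution of section \ref{back} applies to it. Lemmas 1
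and 2 give:

\medskip\noindent{\bf Result 4.} {\it For every $L\ge5$ there is a periodically
dilute nn Ising film of two layers and period $L$ with}
\begin{equation}
N\ge\frac{2^{L/2-1}}{\sqrt L}-1 .
\end{equation}
{\it For $L=2k+\lfloor\log_2k\rfloor+3$ there is one with $N\ge2^{k+1}-1$.}

\section{Summary and discussion}\label{disc}

Table \ref{tab} collects the bounds. In the last two rows the upper bound is
(\ref{up1}), and it refers to patterns that form a decorated square lattice with one
nodal site per period.

\begin{table}[h!]
\caption{Largest number of transitions for $n$ spins per cell, or for period $L$.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Class & Lower bound & Upper bound\\
\hline
Planar decorations, bonds $\pm1$ & $n/40-6$ & $12n$\\
Arbitrary decorations & $2^{n/2}/\sqrt n-1$ & $2^{n+2}$\\
Square lattice, nn bonds & $L^{(1/4-o(1))\log_2L}$ & $2^{L^2+2}$\\
Film of two layers, nn bonds & $2^{L/2-1}/\sqrt L-1$ & $2^{2L^2+2}$\\
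\hline
\end{tabular}
\end{table}

Reentrance is usually explained as a selection by entropy \cite{Diep,Miyashita}. A
cell has an entropy of at most $n\ln2$, so we should explain how it can support
exponentially many reversals.

Let $P_\beta$ be the Gibbs distribution of an isolated cluster with $\sigma_a=1$.
Denote its mean energy by $U(\beta)$ and its entropy by $\mathcal S(\beta)$, where
$0\le\mathcal S\le(m+1)\ln2$. For $\beta<\beta'$ we have $U(\beta)\ge U(\beta')$,
and so
\begin{equation}
\sum P_{\beta'}\ln\frac{P_{\beta'}}{P_\beta}
=\mathcal S(\beta)-\mathcal S(\beta')-\beta\,[U(\beta)-U(\beta')]
\le\mathcal S(\beta)-\mathcal S(\beta').
\end{equation}
By Pinsker's inequality \cite{Cover}, the left side is at least
$\frac12(\sum|P_{\beta'}-P_\beta|)^2$, which in turn is at least
$\frac12[C(\beta')-C(\beta)]^2$. Suppose that $C$ alternates at
$\beta_0,\dots,\beta_M$ with $|C(\beta_j)|\ge\delta$ for all $j$. Each reversal then
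costs an entropy of at least $2\delta^2$, and
\begin{equation}\label{ent}
M\le\frac{(m+1)\ln2}{2\delta^2}.
\end{equation}

If $G_1=G_2$, order requires $|C|>\sqrt2-1$ by (\ref{order}), and $m+1=(n+1)/2$. An
isotropic decoration can therefore switch between ferromagnetic and
antiferromagnetic order at most $1.01\,(n+1)$ times, whatever its couplings. For
such lattices the linear estimate of the introduction correctly bounds the number of
reversals.

In Results 2--4 the vertical chains have a very long correlation length, and a very
small $C_1$ is enough to order them. Inequality (\ref{ent}) shows that this feature
cannot be avoided: exponentially many reversals force $|C_1|$ to be exponentially
small in some of the ordered phases. In the same way, (\ref{up2}) shows that the
couplings cannot all be small integer multiples of one energy.

Ref.~\cite{Diep} identifies free spins in the ground state as the main ingredient of
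reentrance in the models treated there. The sequences found here do not need them.
Our lower bounds rest on finitely many strict inequalities, so they survive any
small change of the couplings of $G_1$ and $G_2$. Discard the spins that are not
connected to the terminals, and make the nonzero couplings of each cluster
rationally independent by such a change. Each cluster then has a single ground state
up to reversal. On a torus of even sides these states are compatible with one
another. The lattice thus has exactly two ground states, related by global reversal,
and the lower bound on $N$ still holds.

\section{Conclusion}\label{concl}

We have shown that the number of thermal transitions of an exactly solved 2D Ising
model can be exponential in the number of spins per cell, and that no decorated
square lattice exceeds exponential growth. With nn interactions alone, the number
can be exponential in the period for a film of two layers, and larger than any power
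of the period for a single layer. In each construction the system passes repeatedly
between ferromagnetic and columnar order, through paramagnetic windows that contain
a disorder point.

The models of Results 2--4 use couplings of very different magnitudes. They show
what frustration permits and are not proposed as descriptions of particular
materials. Three questions remain open. The base of the exponential growth of
$N_{\max}(n)$ is located only between $\sqrt2$ and 2. For planar lattices with real
couplings, we do not know whether the growth in Result 3 can be improved to an
exponential of a power of $L$. Finally, we have not treated films in which the
missing bonds are given small nonzero values, since the decimation no longer applies
to them.

\begin{thebibliography}{99}

\bibitem{VLO} V. G. Vaks, A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP
{\bf 22}, 820 (1966).

\bibitem{Decorated} H. Nakano, Prog. Theor. Phys. {\bf 39}, 1121 (1968); I. Syozi,
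Prog. Theor. Phys. {\bf 39}, 1367 (1968); S. Miyazima, Prog. Theor. Phys. {\bf 40},
462 (1968).

\bibitem{Azaria} P. Azaria, H. T. Diep and H. Giacomini, Phys. Rev. Lett. {\bf 59},
1629 (1987).

\bibitem{Diep} H. T. Diep, Phase transition in frustrated thin films - physics at
phase boundaries, arXiv:1812.04282 (2018).

\bibitem{Debauche} M. Debauche and H. T. Diep, Phys. Rev. B {\bf 46}, 8214 (1992).

\bibitem{Zarubin} A. V. Zarubin and F. A. Kassan-Ogly, The formation of magnetic
reentrancy in the Ising model on a decorated square lattice, arXiv:2606.12572
(2026).

\bibitem{Fradkin} E. H. Fradkin and T. P. Eggarter, Phys. Rev. A {\bf 14}, 495
(1976).

\bibitem{KMS} H. Kitatani, S. Miyashita and M. Suzuki, Phys. Lett. A {\bf 108}, 45
(1985); J. Phys. Soc. Jpn. {\bf 55}, 865 (1986).

\bibitem{Miyashita} S. Miyashita, Phase transition in spin systems with various
types of fluctuations, Proc. Jpn. Acad. Ser. B {\bf 86}, 643 (2010).

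\bibitem{Fernandez} R. Fern\'andez and J. Slawny, Inequalities and many phase
transitions in ferromagnetic systems, Commun. Math. Phys. {\bf 121}, 91 (1989).

\bibitem{Fisher} M. E. Fisher, Transformations of Ising models, Phys. Rev.
{\bf 113}, 969 (1959).

\bibitem{Onsager} L. Onsager, Phys. Rev. {\bf 65}, 117 (1944); C. N. Yang, Phys.
Rev. {\bf 85}, 808 (1952); C. H. Chang, Phys. Rev. {\bf 88}, 1422 (1952).

\bibitem{McCoy} B. M. McCoy and T. T. Wu, {\it The Two-Dimensional Ising Model},
Harvard University Press, Cambridge (1973).

\bibitem{Stephenson} J. Stephenson, Can. J. Phys. {\bf 48}, 1724 (1970); Phys. Rev.
B {\bf 1}, 4405 (1970).

\bibitem{Choi} V. Choi, Quantum Inf. Process. {\bf 7}, 193 (2008); {\bf 10}, 343
(2011).

\bibitem{Polya} G. P\'olya and G. Szeg\H{o}, {\it Problems and Theorems in Analysis
II}, Part V, Chapter 1, Springer, Berlin (1976).

\bibitem{Hutchinson} J. I. Hutchinson, On a remarkable class of entire functions,
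Trans. Amer. Math. Soc. {\bf 25}, 325 (1923).

\bibitem{GKT} I. Garc\'{\i}a-Marco, P. Koiran and S. Tavenas, Log-concavity and
lower bounds for arithmetic circuits, in {\it Mathematical Foundations of Computer
Science 2015}, Springer, Berlin (2015).

\bibitem{Lucas} A. Lucas, Ising formulations of many NP problems, Front. Phys.
{\bf 2}, 5 (2014).

\bibitem{Carstensen} P. J. Carstensen, {\it The complexity of some problems in
parametric linear and combinatorial programming}, Ph.D. thesis, University of
Michigan (1983).

\bibitem{Mulmuley} K. Mulmuley and P. Shah, A lower bound for the shortest path
problem, J. Comput. Syst. Sci. {\bf 63}, 253 (2001).

\bibitem{Gajjar} K. Gajjar and J. Radhakrishnan, Parametric shortest paths in planar
graphs, arXiv:1811.05115 (2018).

\bibitem{Cover} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory},
2nd ed., Lemma 11.6.1, Wiley, Hoboken (2006).

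\end{thebibliography}
\end{document}
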